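\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\vphi}{\boldsymbol\varphi}
\newcommand{\vpsi}{\boldsymbol\psi}
\newcommand{\vL}{\boldsymbol\Lambda}
\newcommand{\ww}{\mathbf w}
\newcommand{\sM}{\mathsf M}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\title{The sharp entropy exponent for strict separation\\ on a multi-component spherical biomembrane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Caetano, Elliott, Grasselli and Poiatti coupled an $N$-component Cahn--Hilliard system to the small deformations of a spherical membrane. They proved that the concentrations separate instantaneously from the pure phases if the entropy density satisfies $|\psi'(x)|\ge c|\ln x|^\iota$ near zero with $\iota>1/2$. We prove separation under a weaker integral condition, which includes $\iota=1/2$. We then show that this exponent is optimal. For every $\iota<1/2$ and all large $N$, there are a constant non-degenerate mobility matrix and a smooth, strictly separated initial datum for which a concentration vanishes in finite time. For small $\iota$ this happens for every $N\ge3$. In particular, a singular entropy alone does not prevent a ternary mixture from losing separation in two dimensions.
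\end{abstract}

\section{Introduction}
\subsection{The model}
In \cite{CEGP}, which extends the binary model of \cite{EH}, a membrane made of $N$ lipid species is described as a graph of small height $u$ over a sphere $\Gamma$ of radius $R$. The concentrations $\vphi=(\varphi_1,\dots,\varphi_N)$ are nonnegative and add up to one. The evolution is governed by
\begin{equation}\label{model}
\begin{aligned}
\partial_t\vphi&=\mathbf L\Delta\ww,\\
\ww&=-b\varepsilon\Delta\vphi+\mathbf P\Big(\frac b\varepsilon(\vpsi'(\vphi)-A\vphi)+\kappa\Big(\Delta u+\frac{2u}{R^2}+\vL\cdot\vphi\Big)\vL\Big),\\
\beta\partial_tu&=\Big(\Delta+\frac2{R^2}\Big)\big(-\kappa\Delta u+\sigma u-\kappa\vL\cdot(\vphi-\boldsymbol\alpha)\big).
\end{aligned}
\end{equation}
Here $\Delta$ is the Laplace--Beltrami operator, $\mathbf P$ is the orthogonal projection onto $T\Sigma=\{\mathbf z\in\R^N:\sum_iz_i=0\}$, and $\boldsymbol\alpha$ is the mean of $\vphi$. The constants satisfy $b,\varepsilon,\kappa,\beta>0$, $\sigma\ge0$ and $\vL\in\R^N$. The matrix $A$ is symmetric and has a positive eigenvalue, and $\mathbf L$ is the mobility. Finally, $\vpsi'(\vphi)=(\psi'(\varphi_i))_i$, where $\psi'(0^+)=-\infty$.

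A solution has the \emph{instantaneous strict separation property} if for every $t_*>0$ there is $\delta_*>0$ such that
\begin{equation}\label{sep}
\delta_*\le\varphi_i\le1-(N-1)\delta_*\quad\text{on }\Gamma\times[t_*,\infty),\qquad i=1,\dots,N.
\end{equation}
This is proved in \cite[Theorem 4.5]{CEGP} when $|\psi'(x)|\ge c|\ln x|^\iota$ near zero for some $\iota>1/2$.

\subsection{Contribution and outline of paper}
Separation for the binary logarithmic equation in two dimensions goes back to \cite{MZ} (see also \cite{GGG}). The multi-component system was introduced into the analytical literature in \cite{EL}, and its separation property was studied in \cite{GGPS}. The condition $\iota>1/2$ is due to Gal and Poiatti \cite{GP}. It is the weakest one we know of in the literature for the local equation, and growth conditions of this kind are also imposed for variable mobility \cite{CGGG}. They are not needed for well-posedness, regularisation or separation at large times \cite{CEGP,GGPS}. It is therefore natural to ask whether they are needed for \eqref{sep}.

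We show that they are, and we find the exact range of exponents. Property \eqref{sep} holds for all $N$ and all mobilities precisely when $\iota\ge1/2$. The positive part is a short argument based on Hardy's inequality, in the spirit of the limiting Sobolev embedding of \cite{BW}. Most of the paper is devoted to the counterexamples.

Informally, they work as follows. A droplet of radius $e^{-n}$ collapses and emits a flux $F$ through a depleted annulus of conformal length $n$. This requires a drop of order $nF$ in the chemical potential. By cross-diffusion, the droplet leaves behind a potential gradient in another species, which has no time to relax. For a suitable mobility this gradient adds to the drop, so that $\frac{d}{dn}(nF)=\gamma F$ with $\gamma>0$. The chemical potential then reaches values of order $-n^\gamma$, against which an entropic force of order $n^\iota$ is negligible. With many nested droplets of different species, $\gamma$ can be brought arbitrarily close to $1/2$. The proof combines a weighted energy estimate with a finite-dimensional topological argument of the kind used for blow-up problems in \cite{BK,MeZ}.

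Section \ref{S2} fixes the notation and Section \ref{S3} states the results. They are proved in Sections \ref{S4}--\ref{S6}. Four technical lemmas are proved in the Appendix.

\section{Notation and main assumptions}\label{S2}
\subsection{Zonal functions}
We write $\|\cdot\|$ for the norm of $L^2(\Gamma)$, $\langle s\rangle=1+|s|$ and $s\wedge n=\min\{s,n\}$. On the unit sphere with a chosen pole $o$, define $s\in\R$ by $x\cdot o=\tanh s$, and put
\[
r=|x-o|,\qquad\varpi=\cosh^{-2}s=r^2(1-r^2/4).
\]
Thus $r\sim2e^{-s}$ near $o$. A function $g$ is \emph{zonal} if it depends only on $s$. Its mass function is
\[
\sM g(s)=\int_s^\infty g\varpi\,ds'=\int_0^rg\,r'\,dr'.
\]
We have $\Delta g=g_{ss}/\varpi$, $\sM\Delta g=-g_s$ and $\|\nabla g\|^2=2\pi\int g_s^2\,ds$. Consequently
\begin{equation}\label{H1}
|g(s)-g(s')|\le\|\nabla g\|\,|s-s'|^{1/2},\qquad|g(s)|\le C\|g\|_{H^1}\langle s\rangle^{1/2}.
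\end{equation}
Integrals written without a measure are taken with respect to $ds$.

\subsection{Constitutive assumptions}
The following are assumed throughout.
\begin{itemize}
\item[(\textbf{M0})] $\mathbf L$ is constant, symmetric, has zero row sums and is positive definite on $T\Sigma$.
\item[(\textbf{E0})] $\psi\in C[0,1]\cap C^2(0,1]$ and $\inf\psi''>0$.
\item[(\textbf{E1})] $\psi'(x)\to-\infty$ as $x\to0^+$.
\end{itemize}
We compare two growth conditions:
\begin{itemize}
\item[(\textbf{E2})$_\iota$] $|\psi'(x)|\ge c|\ln x|^\iota$ for some $c>0$ and all small $x$;
\item[(\textbf{E2}$'$)] $\displaystyle\int_0^{1/2}\frac{|\psi'(x)|^2}{x\ln^2x}\,dx=\infty$.
\end{itemize}
A datum $(\vphi_0,u_0)\in H^1\times H^2$ is \emph{admissible} if $\vphi_0$ takes values in the Gibbs simplex, all its components have positive mean, and $u_0$ is orthogonal to the spherical harmonics of degrees $0$ and $1$.

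\subsection{Two known results}
By \cite[Theorems 4.2 and 4.5]{CEGP}, every admissible datum gives rise to a unique global weak solution of \eqref{model}. The function $\vphi$ is continuous on $\Gamma\times(0,\infty)$, and for each $t_*>0$
\begin{equation}\label{reg}
\operatorname*{ess\,sup}_{t\ge t_*}\big(\|\vphi\|_{W^{2,4}}+\|\ww\|_{H^1}+\|\vpsi'(\vphi)\|+\|u\|_{H^4}\big)<\infty.
\end{equation}
The proofs of these facts use only (\textbf{M0}), (\textbf{E0}) and (\textbf{E1}), and they are applied in that generality in \cite[Section 7]{CEGP}.

Next, let $K_\varrho$ be the kernel of $e^{-\varrho^4\Delta^2}$ on the unit sphere. By \cite[Theorem 3.1]{HZ},
\begin{equation}\label{ker}
|\nabla_x^i\nabla_y^jK_\varrho(x,y)|\le C_{ij}\,\varrho^{-2-i-j}e^{-|x-y|/\varrho},\qquad0<\varrho\le1.
\end{equation}
If $i+j\ge1$, the spectral gap extends this to all $\varrho>0$. After rescaling, $K_\varrho$ converges smoothly on compact sets to the planar kernel as $\varrho\to0$ \cite[Section 3.2]{HZ}. For zonal $g$ we set
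\[
T_\varrho g=\varrho^4\partial_s\Delta e^{-\varrho^4\Delta^2}g,\qquad\widetilde T_\varrho g=\varrho^8\partial_s\Delta^3e^{-\varrho^4\Delta^2}g.
\]
Both operators have kernels bounded by $C(r/\varrho)e^{-|x-y|/\varrho}$, with $r=|x-o|$. A derivative in $y$ costs a factor $1/\varrho$.

\section{Main results}\label{S3}
\begin{thm}\label{A}
Assume \emph{(\textbf{E2}$'$)}. Then the solution of \eqref{model} issuing from any admissible datum satisfies \eqref{sep}.
\end{thm}

Condition (\textbf{E2}$'$) follows from (\textbf{E2})$_{1/2}$. It also allows $|\psi'(x)|\sim(|\ln x|/\ln|\ln x|)^{1/2}$.

For the counterexamples, given $\iota\in(0,1/2)$ and $N$, fix a convex $\psi_0\in C[0,1]\cap C^\infty(0,1]$ with $\psi_0'(x)=-|\ln x|^\iota$ near zero and $\psi_0'=0$ on $[1/(2N),1]$. We take
\begin{equation}\label{par}
\psi(x)=\psi_0(x)+\tfrac12x^2,\qquad A=I,\qquad\vL=0,\qquad b=\varepsilon=R=1,\qquad u_0=0.
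\end{equation}
This entropy satisfies (\textbf{E0}), (\textbf{E1}) and (\textbf{E2})$_\iota$. We say that \emph{separation fails for $(\iota,N)$} if there are a matrix $\mathbf L$ satisfying (\textbf{M0}), a smooth admissible $\vphi_0$ with strictly positive components, and $T\in(0,\infty)$ such that the solution of \eqref{model}, \eqref{par} is smooth and positive on $\Gamma\times[0,T)$, while
\[
\min_i\min_\Gamma\varphi_i(\cdot,T)=0.
\]

\begin{thm}\label{B}
For every $\iota\in(0,1/2)$ there is $N_0$ such that separation fails for $(\iota,N)$ whenever $N\ge N_0$.
\end{thm}

\begin{thm}\label{C}
There is $\iota_0>0$ such that separation fails for $(\iota,N)$ whenever $0<\iota<\iota_0$ and $N\ge3$.
\end{thm}

\begin{cor}
Let $\iota>0$. Condition \emph{(\textbf{E2})$_\iota$} implies \eqref{sep} for all systems \eqref{model} and all admissible data if and only if $\iota\ge1/2$.
\end{cor}

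\begin{oss}
Under \eqref{par} we have $u\equiv0$, so the counterexamples also apply to the uncoupled multi-component Cahn--Hilliard system on the sphere. We do not determine the best exponent for a fixed $N\ge3$, which lies in $[\iota_0,1/2]$. The counterexamples say nothing about $N=2$.
\end{oss}

\section{Proof of Theorem \ref{A}}\label{S4}
By \eqref{reg}, for almost every $t\ge t_*$ we have
\begin{equation}\label{ell}
-\varepsilon^2\Delta\vphi+\mathbf P\vpsi'(\vphi)=\mathbf g,
\end{equation}
with $\vphi$, $\vpsi'(\vphi)$ and $\mathbf g$ uniformly bounded in $W^{2,4}$, $L^2$ and $H^1$, respectively. Suppose that the lower bound in \eqref{sep} fails. Along a suitable sequence of times, $\vphi$ converges uniformly and the other two functions converge weakly. By Fatou's lemma the limit of $\vphi$ is positive almost everywhere, which identifies the weak limit of $\vpsi'(\vphi)$. We obtain a solution of \eqref{ell}, with the same regularity, one of whose components vanishes at a point $o$.

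Let $Z=\{i:\varphi_i(o)=0\}$, so that $1\le|Z|<N$. Put $\phi=\sum_{i\in Z}\varphi_i$ and $g=\sum_{i\in Z}g_i$. Then
\[
\varepsilon^2\Delta\phi=\Big(1-\frac{|Z|}N\Big)\sum_{i\in Z}\psi'(\varphi_i)-\frac{|Z|}N\sum_{i\notin Z}\psi'(\varphi_i)-g.
\]
Rescale to the unit sphere, and denote by a bar the average over a circle $s=\text{const}$. Near $o$ the second sum is bounded. Since $\vphi$ is Lipschitz, $\varphi_i\le C_1e^{-s}$ for $i\in Z$. Moreover,
\[
0\le\bar\phi(s)=\int_s^\infty(s'-s)\varpi(s')\,\overline{\Delta\phi}(s')\,ds'.
\]
The monotonicity of $\psi'$ therefore gives, for large $s$,
\[
|\psi'(C_1e^{-s})|\le C+C\int_0^\infty ze^{-2z}|\bar g(s+z)|\,dz.
\]
As $\bar g_s\in L^2(\R)$, Hardy's inequality yields $\bar g/s\in L^2(1,\infty)$. By Minkowski's inequality, $\psi'(C_1e^{-s})/s$ is square integrable at infinity. This contradicts (\textbf{E2}$'$). The upper bound in \eqref{sep} follows from $\sum_i\varphi_i=1$. \qed

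\section{Proof of Theorem \ref{B}}\label{S5}
Under \eqref{par} the system reduces to
\begin{equation}\label{red}
\partial_t\vphi=\mathbf L\Delta\ww,\qquad\ww=-\Delta\vphi+\mathbf P\vpsi_0'(\vphi).
\end{equation}

\paragraph{The mobility.}
Let $G$ be a symmetric positive definite $k\times k$ matrix and let $\delta>0$. Define $c_1,\dots,c_k\in\R^k$ and a matrix $B$ by
\begin{gather*}
c_l=(\delta G_{l+1,1},\dots,\delta G_{l+1,l},-\delta^{-1},0,\dots,0)\quad(l<k),\qquad c_k=\sqrt\delta\,(1,-2,0,\dots,0),\\
B_{ij}=-\sum_{l\ge j}c_{l,i}c_{l,j}.
\end{gather*}
Directly from the definition,
\begin{equation}\label{tri}
B_{ij}=G_{ij}\mathbf 1_{i>j}+O(\delta),\qquad\sum_{l\ge i}c_{l,i}^2=O(\delta).
\end{equation}
The next lemma is proved in Appendix \ref{A1}.

\begin{lem}\label{matrix}
Given $\iota<1/2$, there are $k$ and $G$ such that the following holds for all small $\delta$. The matrix $G^{-1}B$ has a simple eigenvalue $\gamma\in(0,1/2)$ with $2\gamma^2>\iota$, and all its other eigenvalues have smaller real part. There is a corresponding eigenvector $f\in[0.9,1.1]^k$, and
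\[
H_{il}:=\sum_{j\le l}(G-B)_{ij}f_j>0\qquad(1\le i\le l\le k).
\]
\end{lem}

Note that $H_{ii}=G_{ii}f_i+O(\delta)$ and $H_{ik}=(1-\gamma)(Gf)_i$. Let $f^*$ be the left eigenvector with $f^*\cdot f=1$. Fix $\nu$ and $\nu'$ with
\begin{equation}\label{nu}
\frac1{2\gamma}<\nu<\frac\gamma\iota,\qquad\nu<\nu'<\frac1{2\iota}.
\end{equation}

We shall choose, in this order, small numbers $\eta,\delta$ and large numbers $N,D,n_0$. Constants $C_0,c_0$ depend only on $G$. Constants $C,c$ may also depend on $\iota,\eta,\delta,N$, and $C_D$ may in addition depend on $D$. None of them depends on $n_0$. We write $o(1)$ for a quantity that can be made uniformly as small as we wish by taking first $D$ and then $n_0$ large.

Put $\rho_i=G_{ii}e^{4iD}$ and $\lambda_l=e^{(4l+2)D}$. With $\mathbf e_j$ the canonical basis of $\R^N$, let
\[
\vphi^*=\frac1{N-k}\sum_{j>k}\mathbf e_j,\qquad\mathbf b_i=\mathbf e_i-\vphi^*\quad(i\le k).
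\]
For $N>2k$, choose orthonormal $\mathbf d_1,\dots,\mathbf d_k\in T\Sigma$ whose first $k$ entries vanish. We consider zonal solutions of the form
\begin{equation}\label{coord}
\vphi=\vphi^*+\sum_i\sqrt{\rho_i}\,v_i\mathbf b_i+\sum_lz_l\mathbf d_l.
\end{equation}
On the span of the $\mathbf b_i$ and $\mathbf d_l$, define $\mathbf L^{-1}$ by the quadratic form
\[
Gv\cdot v+\sum_l\big(c_l\cdot v+\lambda_l^{-1/2}z_l\big)^2.
\]
Let $\mathbf L$ be the identity on the orthogonal complement of this span in $T\Sigma$, and zero on $T\Sigma^\perp$. Then (\textbf{M0}) holds. Set
\begin{gather*}
S_{ij}=\sqrt{\rho_i\rho_j}\Big(\mathbf 1_{i=j}+\frac1{N-k}\Big),\qquad\xi_i=\xi_i(v_i)=\sqrt{\rho_i}\,\psi_0'(\sqrt{\rho_i}v_i)\le0,\\
W=-S\Delta v+\xi,\qquad q_l=-\sqrt{\lambda_l}\,\Delta z_l,\qquad M=\sM v.
\end{gather*}
As long as $\varphi_j\ge1/(2N)$ for $j>k$, the form \eqref{coord} is preserved. System \eqref{red} then reads $Gv_t+\sum_lc_l\Delta q_l=\Delta W$ and $c_l\cdot v_t+\lambda_l^{-1/2}\partial_tz_l=\Delta q_l$. Hence
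\begin{equation}\label{sys}
GM_t=-\Big(W-\sum_lc_lq_l\Big)_s,\qquad\partial_tq_l+\lambda_l\Delta^2q_l=\lambda_l\Delta(c_l\cdot v_t).
\end{equation}

\paragraph{An approximate solution.}
Let $\Delta_0$ be the radial Laplacian of the plane. The droplet profile is constructed in Appendix \ref{A2}.

\begin{lem}\label{profile}
There are $y_0>0$ with $y_0^4<150$ and a radial $\Phi\in C^{1,1}(\R^2)$, positive for $y<y_0$ and zero for $y\ge y_0$, such that
\[
\Delta_0^2\Phi=\Xi:=\tfrac12\Phi-\tfrac14y\Phi'\quad(y<y_0),\qquad\int_0^\infty\Phi\,y\,dy=\int_0^\infty\Xi\,y\,dy=1.
\]
On $[0,y_0]$, $\Phi$ is the sum of a multiple of $y^2$ and an entire function of $y^4$.
\end{lem}

Let $J(y)=\int_0^y\Xi\,y'dy'$. Then $J=y(\Delta_0\Phi)'$ for $y<y_0$, $J=1$ for $y\ge y_0$, and $|J|\le C_0y^2$.

Time will run over an interval $[t_0,0)$. We put
\[
\tau=-t,\qquad n=\tfrac14\ln(1/\tau),\qquad a=n^{1/\nu},\qquad\ell_i=e^{iD}\tau^{1/4},
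\]
so that $d/dn=4\tau\,d/dt$. Values at $t_0$ are denoted by $\tau_0,n_0,a_0$, values at $t'$ by $\tau',n',a'$, and time derivatives by a dot. Let $s_i=n-iD+O(1)$ be the coordinate of the circle $r=y_0\ell_i$. Let $t_-<t_0$ be the time at which $n$ equals $n_-:=a_0/4$. Given masses $m(t)\in\R^k$, define
\[
\tilde v_i=m_i\ell_i^{-2}\Phi(r/\ell_i),\qquad\tilde q_l(t)=\int_{t_-}^t\lambda_l\Delta e^{-\lambda_l(t-t')\Delta^2}c_l\cdot\tilde v_t(t')\,dt'.
\]
The masses will be governed by a scalar flux $F(\cdot)>0$, where $F$ without argument means $F(n)$, through
\begin{equation}\label{slow}
\dot m=-F(f+o(1)),\qquad m=\tau F(f+o(1)),\qquad\frac{d\ln(nF)}{d\ln n}=\gamma(1+o(1)).
\end{equation}
These relations give
\begin{equation}\label{vt}
\partial_t\tilde v_i=-F\ell_i^{-2}\big(f_i\Xi+o(1)\big)(r/\ell_i),
\end{equation}
where the error is supported in $[0,y_0]$ and is small in the Lipschitz norm. The following lemma is proved in Appendix \ref{A3}.

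\begin{lem}\label{filter}
If \eqref{slow} holds on $[t_-,t]$ with $t\ge t_0$, then for $s\ge a_0/2$
\[
\partial_s\tilde q_l=F(s\wedge n)\Big(\sum_{j\le l}c_{l,j}f_jJ(r/\ell_j)+o(1)\Big).
\]
If $F(n)=n^{\gamma-1}$ for $n\le n_0$, then $\|\tilde q_l(t_0)\|_{H^1}\to0$ as $n_0\to\infty$.
\end{lem}

\paragraph{The initial data.}
Let $\zeta_0$ belong to the closed unit ball of $\R^k$. On $[t_-,t_0]$ we prescribe
\[
F(n)=n^{\gamma-1},\qquad\dot m=-Ff,\qquad m(t_0)=\tau_0F(n_0)(f+D^{-1/4}\zeta_0).
\]
Then \eqref{slow} holds on this interval. Choose a smooth positive radial function $\Phi_0$, proportional to $y^{-4}$ for large $y$, with the same integral as $\Phi$ and with $|\Phi_0-\Phi|\le D^{-1}\langle y\rangle^{-4}$. Choose a smooth zonal function $\phi_0$, positive away from $o$, equal to $1$ for $s\le0$ and to $\exp(-s^{\nu'})$ for $s\ge1$. We take
\[
v_i(t_0)=\hat m_i\ell_i^{-2}\Phi_0(r/\ell_i)+\varepsilon_0\phi_0,\qquad z_l(t_0)=-\lambda_l^{-1/2}\Delta^{-1}\tilde q_l(t_0).
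\]
Here $\varepsilon_0>0$ is small and independent of $n_0$. For $t\ge t_0$ we define
\begin{equation}\label{mdef}
m(t)=\frac1{n-4a}\int_{3a}^{n-a}M(s,t)\,ds.
\end{equation}
The numbers $\hat m_i=m_i(t_0)(1+O(C_De^{-2a_0}))$ are fixed by requiring the two definitions of $m(t_0)$ to agree.

These data are strictly positive, of class $C^{4,1/2}$, and continuous in $\zeta_0$. They also satisfy $\|\nabla\ww(t_0)\|\le C_D$. Indeed, $\nabla\Delta v$ is bounded in $L^2$ by scaling, and $\nabla q_l$ is bounded by Lemma \ref{filter}. Since $\xi_i'$ is decreasing near zero, $|\nabla\xi_i(v_i)|$ is at most the sum of the corresponding quantities for the two summands of $v_i$. Their squared norms are bounded by $C_Dn_0^{2\iota-1}$ and by $C_D(1+\int_1^\infty s^{2\nu'\iota-2}ds)$.

From now on we argue by contradiction. We \emph{assume that, for every $\zeta_0$, the solution is strictly positive on $\Gamma\times[t_0,0]$}. It is then a classical solution of a semilinear parabolic system. It is zonal, smooth for $t>t_0$, and continuous in $\zeta_0$. Convexity of $\psi_0$ gives
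\[
\frac12\frac d{dt}(\mathbf L\nabla\ww,\nabla\ww)=-\|\nabla\vphi_t\|^2-\sum_i\int_\Gamma\psi_0''(\varphi_i)|\partial_t\varphi_i|^2\,d\Gamma\le0.
\]
The means of the $\varphi_i$ are bounded below independently of $n_0$. The standard estimates for the mean of $\ww$ and for $\Delta\vphi$ (see \cite[Section 5]{CEGP}) therefore give $\|\ww\|_{H^1}+\|\vphi\|_{H^2}+\|\vphi_t\|_{(H^1)'}\le C_D$. By interpolation, $\vphi(t)-\vphi(t_0)\to0$ uniformly as $n_0\to\infty$. Thus $\varphi_j>1/(2N)$ for $j>k$, system \eqref{sys} holds, and
\begin{equation}\label{glob}
\|W\|_{H^1}+\sum_l\|q_l\|_{H^1}+\|v\|_{H^2}+\|M_t\|_{L^2(ds)}\le C_D.
\end{equation}

\paragraph{The bootstrap.}
For $t\ge t_0$ define
\begin{gather*}
Q_l=\Big[e^{-\lambda_l\tau\Delta^2}\big(q_l-\lambda_l\Delta(c_l\cdot v)\big)\Big](o),\qquad X=-G^{-1}\Big(\sum_lc_lQ_l+\frac{Bm}{4\tau}\Big),\\
nF(n)=n_0^\gamma\,\frac{f^*\cdot X(t)}{f^*\cdot X(t_0)},\qquad F_*(s)=F(n)+\gamma F(s\wedge n).
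\end{gather*}
Let $e=v-\tilde v$ and $E=\sM e$. Define $y_l$, $g_l$ and $p_l$ by
\begin{gather*}
g_l=c_l\cdot e-y_l,\qquad\partial_ty_l+\frac2\tau y_l=\lambda_l\Delta^2g_l,\qquad g_l(t_0)=0,\\
q_l=\tilde q_l+\lambda_l\Delta g_l+p_l.
\end{gather*}
Without the damping term $2y_l/\tau$ we would have $p_l=0$. The damping inserts the factor $(\tau/\tau')^2$ in Duhamel's formula for $y_l$, and $1-(\tau/\tau')^2\le2(t-t')/\tau'$. Hence, with $\varrho(t')^4=\lambda_l(t-t')$,
\begin{equation}\label{duh}
|\partial_sp_l|\le\frac2{\tau_0}\big|T_{\varrho(t_0)}\,c_l\cdot e(t_0)\big|+2\int_{t_0}^t\big|\widetilde T_{\varrho(t')}\,c_l\cdot e(t')\big|\frac{dt'}{\tau'(t-t')}.
\end{equation}

Far from the droplets, the contribution of early times to \eqref{duh} is controlled only on average in $s$. We therefore adapt a weight to it, as in F.~Riesz's rising sun lemma. Put $\varepsilon_*=D^{-1/4}$ and
\begin{gather*}
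\fr(s)=4\sum_l|c_l|\int_{\{t'\ge t_0,\ n'\le2s\}}\ \sup_{\lambda_l\tau'/2\le\varrho^4\le\lambda_l\tau'}\big|\widetilde T_\varrho\,c_l\cdot e(t')\big|(s)\,\frac{dt'}{\tau'^2},\\
\hat s(s)=\min_{s\le s'\le s+1}\Big(s'-\frac1{\varepsilon_*}\int_0^{s'}\frac{\fr}{F(\cdot)}\Big).
\end{gather*}
Note that $\fr=0$ for $s\le n_0/2$. Lemma \ref{rem} will show that
\begin{equation}\label{rbound}
\int_s^{s+1}\frac\fr{F(\cdot)}\le\frac{\varepsilon_*}4.
\end{equation}
Given \eqref{rbound}, the minimum defining $\hat s$ may be taken over all $s'\ge s$. So $\hat s$ is nondecreasing and $1$-Lipschitz, with $3s/4-1\le\hat s\le s$. Moreover, the left endpoint $s_*$ of any set $\{\hat s>\text{const}\}$ satisfies
\begin{equation}\label{sun}
\int_{s_*}^{s'}\frac\fr{F(\cdot)}\le\varepsilon_*(s'-s_*)\qquad(s'\ge s_*).
\end{equation}
Mollifying $\hat s^\nu$ at unit scale as a function of $s^\nu$, we obtain a smooth nondecreasing $\Theta$ with $|\Theta-\hat s^\nu|\le1$ and $|\Theta^{(j)}|\le Cs^{j(\nu-1)}$ for $j=1,2$.

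Fix smooth nondecreasing functions $\Omega$ and $\chi$, both equal to $1$ on $[1,\infty)$, with $\Omega(x)=e^{200x}$ for $x\le-1$ and $\chi(x)=0$ for $x\le0$. For $s\le2a$ let
\[
\omega^0=\Omega(\Theta(s)-n),\qquad\omega=\omega^0\chi(\Theta(s)-0.96n),
\]
and let $\omega^0=\omega=1$ for $s\ge2a$. The weight $\omega$ has the following properties.
\begin{itemize}
\item It is nondecreasing in $s$, vanishes for $s\le0.9a$, and equals $1$ for $s\ge2a-2$.
\item It is nonincreasing in $t$, and $\omega_t\le-50\omega/\tau$ on $\cO=\{s\le2a:\Theta(s)\le n-1\}$.
\item Wherever $\Theta\le0.96n+4$, we have $\omega^0\le C\tau^2$.
\end{itemize}
The weight at time $t$ involves the solution only at times with $n'\le5a<n-1$. It is thus defined recursively, and our use of \eqref{rbound} is not circular.

We work on an interval starting at $t_0$ on which
\begin{align}
&Y:=\int\omega\Big(GE\cdot E+\sum_l(\sM y_l)^2\Big)\le\eta^2\tau^2F^2,\tag{B1}\\
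&|\zeta|\le1,\quad\text{where }\zeta:=D^{1/4}\Big(\frac m{\tau F}-f\Big),\tag{B2}\\
&|X-nFf|\le D^{-1/3}nF,\qquad|\ln(nF)-\gamma\ln n|\le D^{-1/4}\ln n.\tag{B3}
\end{align}
At $t_0$ we have $\zeta=\zeta_0$ and $Y=o(1)\tau^2F^2$. Condition (B3) holds there by Lemma \ref{mod} below. By \eqref{nu} and (B3),
\begin{equation}\label{scales}
\frac{\sqrt a+n^\iota\ln n}{nF(n)}\to0,\qquad\frac{n^\iota\ln n}{aF(3a)}\to0,\qquad\Big(\frac na\Big)^{1/2}\frac{F(n)}{F(3a)}\to0
\end{equation}
as $n_0\to\infty$. The last limit uses $\gamma<1/2$. We shall show that (B1) and (B3) hold with strict inequalities, so that only (B2) can cease to hold.

\begin{lem}\label{mass}
Under \emph{(B1)--(B3)} the following hold.
\begin{itemize}
\item[(i)] $E_i$ is nonincreasing on $(-\infty,s_i]$, nonnegative for $s\le3a$, and nonpositive on $[n-a,s_i]$.
\item[(ii)] For $s\ge3a$,
\[
\mathcal N_i(s):=|E_i(s)|+\int_{s-1}^{s+1}|e_i|\varpi\le C_0\tau F\big(D^{-1/2}+\langle s-s_i\rangle^{-1/2}\big).
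\]
\item[(iii)] $|E_i|\le C_0\eta^{2/3}\tau F$ on $[3a,s_i]$, and $E_i\le C(n/a)^{1/2}\tau F$ on $(-\infty,3a]\setminus\cO$.
\item[(iv)] $M_i(s-6)\le\tau^{0.95}$ for $s\in\operatorname{supp}\omega$.
\end{itemize}
\end{lem}

\begin{proof}
The function $M_i\ge0$ is nonincreasing, and $E_i=M_i-m_i$ for $s\le s_i$. So (i) follows from \eqref{mdef}. By monotonicity and (B1),
\[
|E_i(s)|\le\frac{C_0\tau F}{\min\{s-2a,s_i-s\}^{1/2}}\quad(2a<s<s_i),\qquad M_i(s)\le\frac{C_0\tau F}{(s-s_i)^{1/2}}\quad(s>s_i).
\]
Together with $M_i\le m_i$ for $s\ge n-a$, this gives (ii).

If $E_i(s_i)=-xm_i$, then $E_i\le-xm_i/2$ on $[s_i,s_i+c_0x]$, because $\sM\tilde v_i/m_i$ is Lipschitz. Hence $x^3\le C_0\eta^2$, which gives the first part of (iii). If $s\notin\cO$, then $\omega\ge c$ on $[s-a/n,s]$. The second part follows from (i) and (B1).

For (iv), take $t'$ with $n'=\max\{0.955n,n_0\}$. If $n'>n_0$, then $s-7\notin\cO(t')$, so $M_i(s-7,t')\le n\tau'$ by (iii). If $n'=n_0$, the same bound follows from the form of the data. By \eqref{glob}, the integral of $M_i$ over $[s-7,s-6]$ changes by at most $C_D\tau'$ between $t'$ and $t$. Since $\tau'\le\tau^{0.955}$, (iv) follows.
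\end{proof}

\begin{lem}\label{mod}
We have $X(t_0)=n_0^\gamma(f+O(D^{-1/2}))$. Under \emph{(B1)--(B3)},
\[
X=nF\big(f+O(D^{-1/2})\big),\qquad\dot m=-F\big(f+O(D^{-1/2})\big),\qquad\frac{d\ln(nF)}{d\ln n}=\gamma+O(D^{-1/2}).
\]
In particular, \eqref{slow} holds and the inequalities \emph{(B3)} are strict.
\end{lem}

\begin{proof}
\emph{Step 1: $|W(s=n)|\le C_Dn^\iota$.} Let $I=[s_k-D-1,s_1+D+1]$, and let $\chi_1$ be a cutoff supported in $I$ and equal to one on $[s_k-D,s_1+D]$. On $I$, the function $\varpi$ is comparable to $\tau^{1/2}$, the oscillation of $W$ is at most $C_D$, and $\int_I|v|\le C_D\tau^{1/2}F$. Testing $W=-Sv_{ss}/\varpi+\xi$ with $\chi_1^4\varpi$ and using $\xi\le0$, we find $W_i\le C_D$ on $I$. Testing with $\chi_1^4v\varpi$ gives
\[
\int\chi_1^4W\cdot v\varpi=\int\chi_1^4Sv_s\cdot v_s-\frac12\int(\chi_1^4)_{ss}Sv\cdot v+\int\chi_1^4\xi\cdot v\varpi.
\]
Since $\sup\chi_1^2|v|\le\int\chi_1^2|v_s|+C\int_I|v|$, the first two terms on the right add up to at least $-C_D(\int_I|v|)^2$. Also $\xi_iv_i\ge-C_Dn^\iota(v_i+\tau)$. So the right-hand side is at least $-C_Dn^\iota\tau F$. By Lemma \ref{mass}(ii), each $\int\chi_1^4v_i\varpi$ is comparable to $\tau F$. The claim follows from the upper bound on the $W_j$ and \eqref{H1}.

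\emph{Step 2: the flux.} Differentiate \eqref{mdef}. The moving endpoints contribute $O(F/n)$ by Lemma \ref{mass}(ii). Hence \eqref{sys} gives
\[
G\dot m=-\frac1{n-4a}\Big[W-\sum_lc_lq_l\Big]_{s=3a}^{s=n-a}+O(F/n).
\]
By \eqref{H1} and \eqref{glob}, the values at $3a$ are $O(C_D\sqrt a)$, and the values at $n-a$ differ from those at $n$ by $O(C_D\sqrt a)$. By \eqref{ker} and Lemma \ref{mass}, $|Q_l-q_l(s=n)|\le C_D$. With Step 1 we obtain
\begin{equation}\label{flux}
|\dot m+X/n|\le C_D(\sqrt a+n^\iota+aF)/n.
\end{equation}
By \eqref{scales}, the right-hand side divided by $F$ tends to zero as $n_0\to\infty$.

\emph{Step 3: the equation for $X$.} By \eqref{sys}, $(\partial_t+\lambda_l\Delta^2)(q_l-\lambda_l\Delta c_l\cdot v)=-\lambda_l^2\Delta^3c_l\cdot v$. Therefore
\begin{equation}\label{Qn}
\frac{dQ_l}{dn}=\frac1\tau\int_\Gamma k_\varrho\,c_l\cdot v\,d\Gamma,\qquad k_\varrho=-4\varrho^8\Delta^3K_\varrho(o,\cdot),\quad\varrho^4=\lambda_l\tau.
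\end{equation}
We have $|k_\varrho|\le Ce^{-r/\varrho}$ and $|k_\varrho-k_\varrho(o)|\le Cr/\varrho$. As $\varrho\to0$,
\[
k_\varrho(o)\to\frac4{2\pi}\int_0^\infty x^7e^{-x^4}dx=\frac1{2\pi}.
\]
The region $s\le3a$ contributes $O(\tau)$ to \eqref{Qn}. Up to $O(D^{-1/2})\tau F$, the remaining mass of $v_j$ equals $m_j$ and lies in $|s-s_j|\le D/4$. In that window $r/\varrho\le Ce^{-D/4}$ if $j\le l$, and $r/\varrho\ge ce^{D/4}$ if $j>l$. Thus
\begin{equation}\label{Qode}
\frac d{dn}\sum_lc_lQ_l=-\frac{Bm}\tau+O(D^{-1/2})F.
\end{equation}
Since $\frac d{dn}\frac m{4\tau}=\frac m\tau+\dot m$, this says that
\begin{equation}\label{Xode}
\frac{dX}{dn}=-G^{-1}B\dot m+O(D^{-1/2})F.
\end{equation}

The same computation applies on $[t_-,t_0]$ with $(\tilde v,\tilde q_l)$ in place of $(v,q_l)$. There $-G^{-1}B\dot m=\gamma n^{\gamma-1}f$, and the corresponding vector $X$ is $O(1)$ at $t_-$ and differs from $X(t_0)$ by $O(1)$ at $t_0$. Integration gives the formula for $X(t_0)$.

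For $t\ge t_0$, \eqref{flux} and \eqref{Xode} give $dX/d\ln n=G^{-1}BX+O(D^{-1/2})nF$. Pairing with $f^*$ gives the equation for $nF$. The vector $X/(f^*\cdot X)-f$ lies in the kernel of $f^*$, where $G^{-1}B-\gamma I$ is exponentially stable. Its initial value and its forcing are $O(D^{-1/2})$, so it remains $O(D^{-1/2})$. The formula for $\dot m$ now follows from \eqref{flux}.
\end{proof}

The remainder $p_l$ is estimated in Appendix \ref{A4}.

\begin{lem}\label{rem}
Under \emph{(B1)--(B3)}, for $s\in\operatorname{supp}\omega$,
\[
\int_s^{s+1}|\partial_sp_l|\le F(s\wedge n)\Big(o(1)+C_0\sum_{j\le l}|c_{l,j}|\langle s-s_j\rangle^{-1/2}\Big).
\]
Inequality \eqref{rbound} holds for $2s+2\le n$. On $\operatorname{supp}\omega\cap\{s\le2a\}$ we have
\[
\sum_l|c_l||\partial_sp_l|\le o(1)F_*+\fr+\fr_1,
\]
where $\fr_1\ge0$ has integral at most $n^{-3}$ on every unit interval.
\end{lem}

\paragraph{The energy estimate.}
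\begin{lem}\label{energy}
If $\eta$ and $\delta$ are small and $N$ is large, then \emph{(B1)--(B3)} imply
\[
\frac12\dot Y+\frac9{8\tau}Y\le\Big(C_0\delta+\frac{C_0}N+o(1)\Big)\tau F^2.
\]
\end{lem}

\begin{proof}
By \eqref{sys},
\begin{gather*}
GE_t-S(\Delta e)_s-\sum_l\lambda_lc_l(\Delta g_l)_s+\xi_s=\cF:=-G\partial_t\sM\tilde v+S(\Delta\tilde v)_s+\sum_lc_l(\tilde q_l+p_l)_s,\\
\partial_t\sM y_l+\frac2\tau\sM y_l+\lambda_l(\Delta g_l)_s=0.
\end{gather*}
We test these equations with $\omega E$ and $\omega\sM y_l$ and add. The terms containing $g_l$ combine to $-\lambda_l\int(\Delta g_l)_s\,\omega\sM g_l$. Introduce
\[
\cD=\frac1{\tau F^2}\sum_i\rho_i\int\omega(\partial_se_i)^2,\qquad\cL=\frac1{\tau F^2}\sum_i\int_{-\infty}^{s_i}\omega F_*|E_i|.
\]
Define $\cL^0$ like $\cL$, but with integrals over $(s_i-D/2-2,s_i)$.

\emph{Step 1: the fourth-order terms.} The functions $e$ and $g_l$ are bounded in $H^1$ by $C_D$. For $g_l$ this follows from Duhamel's formula, since $e$ is bounded in $H^2$ and $\Delta^2e^{-x\Delta^2}:H^2\to H^1$ has norm $O(x^{-3/4})$. For any such function $g$,
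\[
-\int(\Delta g)_s\,\omega\sM g=\int\omega g_s^2+\int g_s\big(2\omega_sg-(\omega_s/\varpi)_s\sM g\big).
\]
The last integral is supported in $s\le2a$, where $\varpi^{-1}\le e^{4a}$. Terms containing derivatives of $\chi$ are $O(\tau^{7/4})$. In the others, each derivative of $\omega$ costs at most a factor $n$. Writing $g=-(\sM g)_s/\varpi$ and integrating by parts, with a cutoff on $[2a,2a+1]$, we get
\[
\int_{-\infty}^{2a}\omega g^2\le n^{-3}\int\omega g_s^2+Cn^3e^{8a}\int\omega(\sM g)^2+\tau^{7/4}.
\]
Consequently
\[
-\int(\Delta g)_s\,\omega\sM g\ge(1-o(1))\int\omega g_s^2-e^{9a}\int\omega(\sM g)^2-\tau^{3/2}.
\]
Apply this to each $g_l$ and to the components of $e$ in an eigenbasis of $S$. Since $S\ge\operatorname{diag}(\rho_i)$ and $\tau e^{9a}\to0$, the fourth-order terms add up to at least $\tau F^2((1-o(1))\cD-o(1))$.

\emph{Step 2: the entropy.} Fix $i$ and omit it from the notation. Let $\varkappa=\partial_s\ln\omega^0$. It lies in $[0,Cn/a]$ and vanishes for $s\ge2a$. Put
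\[
v^\flat=\tilde v+\varkappa E/\varpi\ge0,\qquad\hat v=\min\Big\{\frac{\tau}{n^3\omega^0\varpi},\,\tau^{1/2}\Big\},\qquad\hat\xi=\xi(\hat v).
\]
On $\operatorname{supp}\omega$ we have $v^\flat\le\tau^{1/2}$ by Lemma \ref{mass}(iv). We also have $\omega^0E\le C\sqrt n\,\tau$ for $s\le2a$. If $\Theta(s)\ge0.96n+2$, this follows from (B1) on $[s-1/n,s]$; otherwise $\omega^0\le C\tau^2$. Hence $v^\flat\le n^6\hat v$.

For $x\le\tau^{1/2}$ we have $x\xi'(x)\le\theta:=C_Dn^{\iota-1}$. The product $(\xi(v)-\hat\xi)(v-v^\flat)$ can be negative only if $v$ lies between $\hat v$ and $v^\flat$. Considering the two possible orders gives
\[
(\xi(v)-\hat\xi)(v-v^\flat)\ge-\theta(\hat v+6v^\flat\ln n).
\]
Moreover, $|\hat\xi_s|\le\theta(\varkappa+2)$ and $\int\omega\varpi\hat v\le C\tau n^{-2}$. Integrating by parts,
\[
\int\xi_s\omega E=\int\omega\varpi(\xi-\hat\xi)(v-v^\flat)+\int\omega\hat\xi_sE-\int(\xi-\hat\xi)\,\omega^0\chi'\Theta'E.
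\]
Since $\xi\le0$ and $\chi'\Theta'E\ge0$, the last term, with its sign, is at least $-\tau^{3/2}$. By \eqref{scales} and Lemma \ref{mass}(ii), and by \eqref{inside} below for the region $s>s_i$,
\[
\int\xi_s\omega E\ge-C\theta\ln n\Big(\tau F+\int\omega(1+\varkappa)|E|\Big)-\tau^{3/2}\ge-o(1)\tau F^2(1+\cD+\cL).
\]
The estimate inside the droplet that we have used is
\begin{equation}\label{inside}
\sum_{j\ge-2}\ \sup_{[s_i+j,s_i+j+1]}|E_i|\le C_0\tau F(1+\cD^{1/2}).
\end{equation}
To prove it, note that $|e_i|\le C_0\tau F\ell_i^{-2}$ at some point of $[s_i,s_i+1]$. Hence $|e_i(s)|\le C_0\tau F\ell_i^{-2}(1+\cD^{1/2})\langle s-s_i\rangle^{1/2}$ for $s\ge s_i-2$. Now integrate against $\varpi\le C_0\ell_i^2e^{-2(s-s_i)}$.

\emph{Step 3: decomposition of $\cF$.} We have $\rho_j\int(\partial_s\tilde v_j)^2\le C_0\tau F^2$. So the matrix $S-\operatorname{diag}(\rho_i)$ contributes at most $C_0N^{-1}\tau F^2(1+\cD)$ to $\int\omega\cF\cdot E$. Next,
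\[
\rho_i\Delta\tilde v_i=G_{ii}\frac{m_i}\tau(\Delta_0\Phi)(r/\ell_i)+O(C_D\tau^{1/2})\mathbf 1_{s>s_i}.
\]
After integration by parts, the error term contributes $O(C_D\tau^{3/2})$. The $s$-derivative of the main term is the sum of
\[
-F\big(G_{ii}f_iJ(r/\ell_i)+o(1)\big)\mathbf 1_{s>s_i}
\]
and a Dirac mass at $s_i$. This mass is nonnegative, since $\Phi''(y_0^-)\ge0$. Its contribution is nonpositive, since $E_i(s_i)\le0$, and we discard it.

Write what remains of $\cF_i$ as $\cF_i^0+\cE_i$, where
\[
\cF_i^0=\begin{cases}0,&s>s_i,\\ H_{il}F,&s_{l+1}<s\le s_l,\quad i\le l<k,\\ (Gf)_i\,(F-\gamma F(s)),&s\le s_k.\end{cases}
\]
By \eqref{vt} and Lemma \ref{filter}, up to the terms $p_l$ and a pointwise error $o(1)F_*$, this remaining part equals
\[
\sum_j\big(FG_{ij}-F(s\wedge n)B_{ij}\big)f_jJ(r/\ell_j)-FG_{ii}f_iJ(r/\ell_i)\mathbf 1_{s>s_i}.
\]
For $s\le s_k$ this is exactly $\cF_i^0$, because $Bf=\gamma Gf$. For $s>s_k$ we use $F(s\wedge n)=(1+o(1))F$, the bound $|J(r/\ell_j)|\le C_0e^{-2(s-s_j)}$, and \eqref{tri}. With Lemma \ref{rem} we find, for $s\ge2a$,
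\begin{equation}\label{err}
\int_s^{s+1}|\cE_i|\le F_*(s)\Big(o(1)+C_0\delta\mathbf 1_{s\ge s_i-D/2}+C\sum_{j\ne i}\langle s-s_j\rangle^{-1/2}\Big).
\end{equation}
On $\operatorname{supp}\omega\cap\{s\le2a\}$ we have $|\cE_i|\le o(1)F_*+\fr+\fr_1$.

\emph{Step 4: the force $\cF^0$ is confining.} We claim that
\begin{equation}\label{conf}
-\int\omega\cF^0\cdot E\ge\tau F^2(c\cL+c_0\cL^0).
\end{equation}
On $(s_k,s_i)$ it suffices to note that $E_i\le0$, $H_{il}>0$ and $H_{ii}\ge c_0$. Since $(Gf)_i>0$ and $(Gf)_k\ge c_0$, it remains to prove
\begin{equation}\label{conf2}
\int_{-\infty}^{s_k}\omega(\gamma F(s)-F)E_i\ge c_0\int_{-\infty}^{s_k}\omega F_*|E_i|.
\end{equation}
Let $\hat E=E_i-E_i(n/2)$. On $[n/2,s_k]$ we have $\hat E\le0$. There $\gamma F(s)\le\frac34F$ by \eqref{slow}, because $\gamma2^{1-\gamma}<0.71$. So $F-\gamma F(s)\ge F_*/7$. For $s'\le n/2$ we have
\[
\int_{-\infty}^{s'}\omega(\gamma F(s)-F)\ge\frac18\int_{-\infty}^{s'}\omega F_*.
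\]
Indeed, if $s'\le\sqrt{an}$, the inequality holds pointwise. Otherwise \eqref{slow} gives $\int_{-\infty}^{s'}\omega\gamma F(s)=(1+o(1))s'F(s')$, while $\int_{-\infty}^{s'}\omega F\le s'F\le\frac34s'F(s')$.

On $s\le n/2$ the function $\hat E$ is nonnegative and nonincreasing. The layer cake formula therefore proves \eqref{conf2} with $\hat E$ in place of $E_i$ and with constant $1/8$. Finally, $E_i$ has zero mean on $[3a,n-a]$, so
\[
nF|E_i(n/2)|\le2\int_{-\infty}^{s_k}\omega F_*|\hat E|.
\]
Since $\int_{-\infty}^{s_k}\omega(\gamma F(s)-F)=o(1)nF$ and $\int_{-\infty}^{s_k}\omega F_*\le3nF$, \eqref{conf2} follows.

\emph{Step 5: the error $\cE$.} We show that
\begin{equation}\label{abs}
\int\omega|\cE_iE_i|\le\tau F^2\big(o(1)\cL+C_0\delta\cL^0+(C_0\delta+o(1))(1+\cD)\big).
\end{equation}
Divide $[2a,\infty)$ into unit intervals. To the left of $s_i-1$, monotonicity bounds the supremum of $|E_i|$ on one interval by its integrals over the two adjacent ones. On the other intervals we use \eqref{inside}. This takes care of the first two terms in \eqref{err}. It also takes care of the $j$-th term of the sum where $|s-s_j|\ge D^{1/4}$. Where $|s-s_j|\le D^{1/4}$, Lemma \ref{mass}(ii) gives $|E_i|\le C_0D^{-1/2}\tau F$, so this region contributes $O(D^{-1/4})\tau F^2$.

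On $s\le2a$, both $E_i$ and $F(s)E_i$ are nonnegative and nonincreasing. Let $\hat\omega=\Omega(\hat s^\nu-n)\mathbf 1_{\hat s^\nu>0.96n-1}$. Then $\omega\le C_0\hat\omega$ and $\hat\omega\le C_0(\omega+\tau^2)$. The layer cake formula and \eqref{sun} give
\[
\int_{-\infty}^{2a}\hat\omega\,\fr E_i\le\varepsilon_*\int_{-\infty}^{2a}\hat\omega F(s)E_i.
\]
Also, $\omega(s)\le C(\omega(s-1/n)+\tau^2)$, so that
\[
\int_{-\infty}^{2a}\omega\fr_1E_i\le Cn^{-2}\int_{-\infty}^{2a}\omega E_i+\tau^{3/2}.
\]
This proves \eqref{abs}.

\emph{Step 6: coercivity.} If $U(0)=U(x_1)=0$, then
\begin{equation}\label{poin}
\int_0^{x_1}\frac{U^2}x\,dx\le\frac{x_1^2}{12}\int_0^{x_1}xU_{xx}^2\,dx.
\end{equation}
This follows from the Cauchy--Schwarz inequality, because the Dirichlet Green function $\mathcal G$ of $(0,1)$ satisfies $\iint\mathcal G(x,y)^2/(xy)\,dx\,dy=\int_0^1y(1-y)^2dy=1/12$. In the variable $x=r^2$ we have
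\[
E_i^2\,|ds|=\frac{E_i^2}{2\varpi}\,dx,\qquad(\partial_se_i)^2\,|ds|=8\varpi(\partial_x^2E_i)^2\,dx,\qquad\varpi=x(1-x/4).
\]
Apply \eqref{poin} to $U=E_i-xE_i(x_1)/x_1$, and average over $x_1/(y_0\ell_i)^2\in[1,1.001]$. Since $\rho_i=G_{ii}\ell_i^4/\tau$ and $y_0^4/192<0.79$, we obtain
\[
\frac{G_{ii}}\tau\int_{s_i}^\infty E_i^2\le\frac45\rho_i\int\omega(\partial_se_i)^2+\frac{C_0}\tau\int_{s_i-1}^{s_i}E_i^2.
\]

Outside the droplet we use Lemma \ref{mass} and \eqref{scales}. They give $|E_i|/\tau\le C_0\eta^{2/3}F$ on $[s_i-D/2,s_i]$, and $|E_i|/\tau\le o(1)F_*$ on $(-\infty,s_i-D/2]\setminus\cO$. For $j\ne i$, the function $\mathbf 1_{s\ge3a}E_j/\tau$ satisfies \eqref{err}, so the mixed terms are covered by \eqref{abs}. Altogether,
\begin{equation}\label{coer}
\frac1\tau\int_{\R\setminus\cO}\omega\,GE\cdot E\le\tau F^2\Big(\frac45\cD+C_0(\eta^{2/3}+\delta)\cL^0+o(1)\cL+(C_0\delta+o(1))(1+\cD)\Big).
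\end{equation}

Steps 1--5 and the bounds on $\omega_t$ give
\begin{multline*}
\frac12\dot Y+\tau F^2\Big(\cD+\frac c2\cL+\frac{c_0}2\cL^0\Big)+\frac{25}\tau\int_\cO\omega\,GE\cdot E+\frac2\tau\sum_l\int\omega(\sM y_l)^2\\
\le\Big(C_0\delta+\frac{C_0}N+o(1)\Big)\tau F^2(1+\cD).
\end{multline*}
Add $9/8$ times \eqref{coer}. Since $\frac98\cdot\frac45<1$, the terms $\cD,\cL,\cL^0$ on the right are absorbed, and the lemma follows.
\end{proof}

\paragraph{Conclusion.}
Let $\bar Y=Y/(\tau F)^2$. Lemma \ref{energy} gives
\[
\frac{d\bar Y}{dn}\le-(1-o(1))\bar Y+8\Big(C_0\delta+\frac{C_0}N+o(1)\Big).
\]
Choose $\delta$ and $1/N$ small compared with $\eta^2$, and then $D$ and $n_0$ large. Then $\bar Y<\eta^2$ is preserved. Together with Lemma \ref{mod}, this shows that (B1) and (B3) persist as long as $|\zeta|\le1$. Lemma \ref{mod} also gives
\[
\frac{d\zeta}{dn}=4\zeta+O(D^{-1/4}).
\]
So $\zeta$ crosses the unit sphere transversally outwards whenever it reaches it.

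Suppose that it reached the sphere before $t=0$ for every $\zeta_0$. Then the exit point would depend continuously on $\zeta_0$ and would equal $\zeta_0$ when $|\zeta_0|=1$. This would be a retraction of the ball onto its boundary. Hence, for some $\zeta_0$, (B1)--(B3) hold on all of $[t_0,0)$.

For this solution, Lemma \ref{mass}(i) shows that the mean of $v_i$ over the cap $\{s\ge n-a\}$ is at most $C\tau e^{2n}=C\tau^{1/2}$. By continuity, $\varphi_i(o,0)=0$ for $i\le k$. This contradicts the assumed positivity.

Therefore one of the solutions has a first time in $(t_0,0]$ at which a component vanishes. Restarting it at an earlier time greater than $t_0$ provides a smooth initial datum. \qed

\section{Proof of Theorem \ref{C}}\label{S6}
We use a single droplet and one auxiliary species, with weak coupling. The growth now comes from a sign change of the biharmonic kernel. In the plane, put
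\[
h(\lambda)=4\lambda^2\mathfrak g(\lambda),\qquad\mathfrak g(\lambda)=\big((-\Delta_0)^3e^{-\lambda\Delta_0^2}\Phi\big)(0).
\]

\begin{lem}
There is $\lambda>0$ with $h(\lambda)<0$.
\end{lem}

\begin{proof}
By Lemma \ref{profile}, $\Delta_0^j\Phi(0)=0$ for odd $j\ge3$, so $\mathfrak g$ vanishes to infinite order at zero. The equation for $\Phi$ gives $\Delta_0^2\Phi(0)=\Phi(0)/2$ and $\Delta_0^4\Phi(0)=-\Phi(0)/4$. By the Fourier transform,
\begin{gather*}
\int_0^\infty\lambda^{1/2}\mathfrak g\,d\lambda=\frac{\sqrt\pi}2\Phi(0),\qquad\int_0^\infty\lambda^{-1/2}\mathfrak g\,d\lambda=\sqrt\pi\,\Delta_0^2\Phi(0),\\
\int_0^\infty\lambda^{-3/2}\mathfrak g\,d\lambda=2\int_0^\infty\lambda^{-1/2}\mathfrak g'\,d\lambda=-2\sqrt\pi\,\Delta_0^4\Phi(0).
\end{gather*}
To justify these formulas, smooth $\Phi$ near $y_0$ and pass to the limit using the off-diagonal decay of the kernel. The three integrals have the same positive value. Hence $\int_0^\infty\lambda^{-3/2}(\lambda-1)^2\mathfrak g\,d\lambda=0$ and $\mathfrak g\not\equiv0$, so $\mathfrak g$ takes a negative value.
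\end{proof}

Fix this $\lambda$ and let $N\ge3$. We repeat the construction of Section \ref{S5} with $k=1$ and $\vphi=\vphi^*+v\,\mathbf b_1/|\mathbf b_1|+z\,\mathbf d_1$. The parameters are
\[
G=S=f=1,\quad\ell_1=\tau^{1/4},\quad\lambda_1=\lambda,\quad c_1=\sqrt\delta,\quad B=\gamma=-\delta h(\lambda),\quad\eta=\delta^{1/4},\quad\nu=1/\gamma.
\]
The factor $\sqrt{\rho_1}$ in $\xi$ becomes $1/|\mathbf b_1|$, and $\rho_1$ is replaced by $1$ in the energy estimate. We assume $\iota<\iota_0:=\gamma^2/2$.

There is no parameter $D$. Now $o(1)$ refers to taking first $\delta$ small and then $n_0$ large. The constants $C_D$ may depend on $\delta,\iota,N$. In the initial data we replace $D^{-1/4}$ and $D^{-1}$ by $\delta$. We keep (B1), and replace (B2) and (B3) by
\[
|\zeta|\le1,\quad\zeta=\frac1\delta\Big(\frac m{\tau F}-1\Big),\qquad|\ln(nF)-\gamma\ln n|\le\frac\gamma4\ln n.
\]
Then \eqref{scales} holds. So does Lemma \ref{mass}, with (ii) in the form $\mathcal N\le C_0\tau F$. We go through the four remaining lemmas, in which $D$ was used.

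\paragraph{Lemma \ref{mod}.}
Steps 1 and 2 are unchanged, with a window $I$ of fixed length around $s_1$. In \eqref{Qn}, $\tilde v$ contributes $c_1h(\lambda)m/\tau$, with a relative error that tends to zero as $n_0\to\infty$. Integrating by parts and using (B1), we see that $e$ contributes $O(c_1\eta F)$. So \eqref{Qode} and \eqref{Xode} hold with error $O(\delta\eta)F=o(\gamma)F$.

On $[t_-,t_0]$ the term $e$ is absent. Thus $X/(nF)$, which is constant for $t\ge t_0$, tends to $1$ as $n_0\to\infty$. By \eqref{flux}, so does $-\dot m/F$. This gives \eqref{slow}, the strict form of (B3), and $d\zeta/dn=4\zeta+o(1)$. The error in \eqref{vt} is $O(\delta)$.

\paragraph{Lemma \ref{filter}.}
The majorant \eqref{bump} gives $|\partial_s\tilde q_1|\le C_0c_1F(s\wedge n)$. For $a_0/2\le s\le n-1/\delta$, rescale lengths by $r$. Then $\tau/r^4=o(1)$, and $\ell_1(t')/r$ approaches $\lambda^{-1/4}\varrho/r$. Convergence to the planar kernel and dominated convergence yield
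\[
\partial_s\tilde q_1=c_1F(s)(h_1+o(1)),
\]
where $h_1$ depends only on $\lambda$. Integrating this at $t_0$ gives $\tilde q_1(n_0)-\tilde q_1(a_0/2)=c_1(h_1+o(1))n_0^\gamma/\gamma$. On the other hand, the left-hand side equals $Q_1(t_0)+O(C_D\sqrt{a_0})=c_1(h(\lambda)+o(1))n_0^\gamma/\gamma$. Hence $h_1=h(\lambda)$. It follows that
\[
c_1\partial_s\tilde q_1=-\gamma F(s)\mathbf 1_{s\le s_1}+o(1)F_*,
\]
and the error is $O(\delta)F$ for $s\ge n-1/\delta$.

\paragraph{Lemma \ref{rem}.}
We use the notation of Appendix \ref{A4}. Estimate \eqref{rough} holds with right-hand side $C_0\tau'F(n')\vartheta_*^{1/4}$. The pieces with $j\le3a'$ contribute at most $\tau'^{1.01}\vartheta_*^{1/4}$, as shown there. For the other pieces we can instead move the derivative in $\sM g^{(j)}$ onto the kernel and use (B1). This bounds their sum by $C_0\eta\tau'F(n')\vartheta(1+\vartheta)$.

Taking the smaller of the two bounds and integrating in $\vartheta$, we find
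\[
\int_s^{s+1}c_1|\partial_sp_1|\le o(\delta)F(s\wedge n),\qquad\int_s^{s+1}\fr\le o(\delta)F(s).
\]
We may therefore choose $\varepsilon_*=o(\gamma)$ so that \eqref{rbound} holds. The initial term contributes $O(\delta^2)F(s\wedge n)$ pointwise to $c_1|\partial_sp_1|$. The bound on $\fr_1$ is unchanged.

\paragraph{Lemma \ref{energy}.}
Take $\cL^0=\cL$. There are no mixed terms and no term $C_0/N$. The errors in Steps 1 and 2 vanish as $n_0\to\infty$, and the constant in \eqref{conf2} is absolute. By the two preceding paragraphs, the integral of $|\cE|$ over a unit interval is $o(1)F_*$ everywhere, and is $O(\delta)F$ for $s\ge s_1-3$. So the right-hand side of \eqref{abs} becomes $\tau F^2(o(1)\cL+C_0\delta(1+\cD))$. In Step 6 we use Lemma \ref{mass}(iii) on all of $[3a,s_1]$. We obtain
\[
\frac12\dot Y+\frac9{8\tau}Y\le C_0\delta\tau F^2.
\]

Since $\eta^2=\sqrt\delta$, the conclusion of Section \ref{S5} applies once $\delta$ is small. The smallness required of $\delta$ does not depend on $\iota$ or $N$, which affect only the choice of $\varepsilon_0$ and $n_0$. Thus $\iota_0$ is an absolute constant. \qed

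\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{matrix}}\label{A1}
The construction rests on a fact familiar from the quantum Zeno effect: successive projections onto slowly rotating lines lose almost no length. For $k\ge3$ let
\[
P_i=\cos^{-i}(\pi/k)\,\big(\cos(i\pi/k),\sin(i\pi/k)\big),\qquad d_i=P_i-P_{i-1}.
\]
Then $d_i\perp P_{i-1}$ and $P_k=-P_0/\mu$, where $\mu=\cos^k(\pi/k)$. Let $G^0_{ij}=d_i\cdot d_j$, let $G^-$ be its strictly lower triangular part, and let $\mathbf 1=(1,\dots,1)$. We have
\[
(G^-\mathbf 1)_i=-d_i\cdot P_0,\qquad(G^0\mathbf 1)_i=-(1+1/\mu)\,d_i\cdot P_0.
\]
So $G^-\mathbf 1=\gamma_kG^0\mathbf 1$ with $\gamma_k=\mu/(1+\mu)<1/2$. Since $\gamma_k\to1/2$, we can fix $k$ with $2\gamma_k^2>\iota$. Moreover, for $i\le l$,
\begin{equation}\label{pos}
\sum_{j\le l}(G^0-G^-)_{ij}=d_i\cdot P_l=|d_i||P_l|\sin\frac{(l-i+1)\pi}k.
\end{equation}
This is positive unless $(i,l)=(1,k)$.

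The polynomial $\det(G^--zG^0)$ has degree at most $\operatorname{rank}G^0=2$. It vanishes at $0$ and $\gamma_k$, but not at $1$, so both roots are simple. Let $G=G^0+\epsilon I$. As $\epsilon\to0^+$, two simple eigenvalues of $G^{-1}G^-$ tend to $0$ and $\gamma_k$, and the others tend to infinity. For an eigenvalue $z$ with complex unit eigenvector $x$,
\[
z=\frac{x^*G^-x}{x^*Gx},\qquad\operatorname{Re}z=\frac12-\frac{\sum_iG_{ii}|x_i|^2}{2\,x^*Gx}.
\]
Thus $|z|\to\infty$ forces $x^*Gx\to0$ and $\operatorname{Re}z\to-\infty$. For small $\epsilon$, the eigenvalue near $\gamma_k$ is therefore real, simple and dominant, with an eigenvector near $\mathbf 1$. Fix such an $\epsilon$.

By \eqref{tri}, these properties pass to $G^{-1}B$ for small $\delta$. By \eqref{pos}, $H_{il}>0$ for $(i,l)\ne(1,k)$. Finally,
\[
H_{1k}=\frac{1-\gamma}\gamma(Bf)_1=\frac{1-\gamma}\gamma\big(\delta(2f_2-f_1)+O(\delta^2)\big)>0.\qquad\qed
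\]

\subsection{Proof of Lemma \ref{profile}}\label{A2}
Define $a_0=1$ and $(4j+4)^2(4j+2)^2a_{j+1}=(\frac12-j)a_j$; in this proof $a_j$ denotes these coefficients. Both $U(y)=\sum_ja_jy^{4j}$ and $y^2$ solve $\Delta_0^2U=U/2-yU'/4$. We have $(U/y^2)'=P(y^4)/y^3$, where
\[
P(x)=\sum_j(4j-2)a_jx^j=-2+\frac x{64}-\frac{x^2}{98304}+\cdots.
\]
For $0<x\le150$ the terms from $j=1$ on alternate and decrease in modulus. Hence
\[
P(150)\ge-2+\frac{150}{64}-\frac{150^2}{98304}>0.
\]
Let $y_0^4<150$ be the first positive zero of $P$. Then $U/y^2$ is strictly decreasing on $(0,y_0)$. So $U-U(y_0)y^2/y_0^2$ is positive on $[0,y_0)$ and vanishes at $y_0$ together with its derivative. Extend it by zero and normalise. Integration by parts gives $\int\Xi\,y\,dy=\int\Phi\,y\,dy$. \qed

\subsection{Proof of Lemma \ref{filter}}\label{A3}
Let $\varrho^4=\lambda_l(t-t')$, $\vartheta=r/\varrho$ and $\vartheta_*=\min\{\vartheta,1/\vartheta\}$. Then $dt'/(t-t')=4\,d\vartheta/\vartheta$. Since $\tau'=\tau+\varrho^4/\lambda_l$ and $|d\ln F/dn|\le1/n_-$, we have for $s\ge n_-$
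\begin{equation}\label{times}
n'=\min\{n,\ s+\ln\vartheta+(l+\tfrac12)D\}+O(1),\qquad F(n')=F(s\wedge n)\big(1+o(1)\vartheta_*^{-1/8}\big).
\end{equation}
Let $g$ be a Lipschitz function supported in $[0,y_0]$, and put $g_\ell=\ell^{-2}g(r/\ell)$. Then
\begin{equation}\label{bump}
|T_\varrho g_\ell|\le C_0\operatorname{Lip}(g)\min\{\vartheta,\ \vartheta(\varrho/\ell)^3,\ \vartheta^{-1}\}.
\end{equation}
The first bound uses the $L^1$ norm of $g_\ell$. The second uses its Lipschitz constant and $T_\varrho1=0$. For $\vartheta\ge1$, the third follows from the second if $r\le2y_0\ell$, and from the decay of the kernel otherwise.

We have $\partial_s\tilde q_l=\int_{t_-}^tT_\varrho(c_l\cdot\tilde v_t(t'))\,dt'/(t-t')$. By \eqref{vt}, \eqref{times} and \eqref{bump}, we may replace $\partial_t\tilde v_j(t')$ by $-F(s\wedge n)f_j\Xi_{\ell_j(t')}$, at the cost of $o(1)F(s\wedge n)$.

If $j>l$, then $\ell_j(t')\ge e^{D/2}\varrho$. By \eqref{bump} this component contributes $o(1)F(s\wedge n)$.

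If $j\le l$, then $|\ell_j(t')-\ell_j(t)|\le e^{-D/2}\varrho$. The bound on the $y$-derivative of the kernel gives
\[
\big|T_\varrho(\Xi_{\ell_j(t')}-\Xi_{\ell_j(t)})\big|\le C_0\min\{e^{-D/2}\vartheta,\vartheta^{-1}\}.
\]
So we may freeze $\ell_j$ at time $t$. For $s\ge a_0/2$, the missing range $t'<t_-$ corresponds to $\vartheta=o(1)$ and may be added. The formula now follows from
\[
4\int_0^\infty T_\varrho\Xi_\ell\,\frac{d\varrho}\varrho=\partial_s\Delta^{-1}\Big(\Xi_\ell-\frac1{4\pi}\int_\Gamma\Xi_\ell\,d\Gamma\Big)=-J(r/\ell)+O(r^2).
\]

At $t_0$, the same majorant bounds $|\partial_s\tilde q_l|$ by $CF(s)$ on $[n_-,n_0]$, and by $C_DF(n_-)e^{-\operatorname{dist}(s,[n_-,n_0])}$ at the other points with $s\ge1$. On $s\le1$ the gradient of $\tilde q_l$ tends to zero uniformly, by \eqref{ker}. Since $\tilde q_l$ has zero mean and $\int_{n_-}^\infty s^{2\gamma-2}ds\to0$, the last assertion follows. \qed

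\subsection{Proof of Lemma \ref{rem}}\label{A4}
We keep the notation of Appendix \ref{A3}. Let $s\in\operatorname{supp}\omega(t')$ and $\varrho^4\le\lambda_l\tau'$. We first show that
\begin{equation}\label{rough}
\int_s^{s+1}\sup_{\varrho/2\le\varrho_1\le\varrho}|\widetilde T_{\varrho_1}e_i(t')|\le C_0\tau'F(n')\vartheta_*^{1/4}\big(D^{-1/2}+\langle s-s_i(t')\rangle^{-1/2}\big).
\end{equation}
Take a partition of unity $\chi_j$ subordinate to the intervals $(j-1,j+1)$, $j\in\mathbb Z$, and put $g^{(j)}=-(\chi_jE_i(t'))_s/\varpi$. These pieces add up to $e_i(t')$. Each has zero mean and $L^1$ norm at most $C_0\mathcal N_i(j)$. By the kernel bounds, $g^{(j)}$ contributes to the left-hand side at most $C_0\mathcal N_i(j)$ times
\[
\vartheta_*\quad(|j-s|\le4),\qquad\vartheta^2e^{-c_0\vartheta}e^{-|j-s|}\quad(j>s+4),\qquad\vartheta\exp(-c_0\vartheta e^{|j-s|})\quad(j<s-4).
\]
The first bound comes from integrating the kernel over the annulus, and the second uses the zero mean. Each of the three is at most $C_0\vartheta_*^{1/2}e^{-|j-s|/2}$.

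For $j>3a'$ we apply Lemma \ref{mass}(ii) and sum. If $s-4<j\le3a'$, then $\mathcal N_i(j)\le C_0\tau'^{0.95}$ by Lemma \ref{mass}(iv), while $\vartheta_*\le C_D\tau'^{1/4}e^{3a'}$. These pieces contribute at most $\frac12\tau'^{1.01}\vartheta_*^{1/4}$. The sum of the remaining pieces has $L^1$ norm at most $C_D$ and lies at distance at least $c_0\max\{r,e^{-3a'}\}$ from the annulus. It contributes at most $\tau'^2\vartheta_*$. This proves \eqref{rough}.

By \eqref{times},
\[
s-s_i(t')=\max\{s-s_i(t),\ (i-l-\tfrac12)D-\ln\vartheta\}+O(1).
\]
Consequently
\[
\langle s-s_i(t')\rangle^{-1/2}\le C_0\langle\ln\vartheta\rangle^{1/2}D^{-1/2}+C_0\mathbf 1_{i\le l}\langle s-s_i(t)\rangle^{-1/2}.
\]
Note that $\operatorname{supp}\omega(t)\subset\operatorname{supp}\omega(t')$. Inserting \eqref{rough} and \eqref{times} in the integral in \eqref{duh} and integrating with respect to $d\vartheta/\vartheta$, we obtain the first bound of the lemma for this integral.

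For the initial term in \eqref{duh}, averaging the kernel over circles gives $|T_\varrho g|\le C_0\min\{1,\vartheta\}\|g\|_{L^1}$ for zonal $g$. The part of $e(t_0)$ in $\{s\ge a_0/4\}$ has $L^1$ norm at most $C_0D^{-1}\tau_0F(n_0)$. The other part contributes at most $\min\{1,\vartheta\}\tau_0^2$, by the decay of the kernel. Also $F(n_0)\min\{1,\vartheta\}\le2F(s\wedge n)$, by \eqref{times} and the monotonicity of $F$. So the initial term is $o(1)F(s\wedge n)$ pointwise.

The same computation with $t=0$, that is with $n=\infty$ in \eqref{times}, applies to $\fr$. The term containing $s_i(t)$ is then absent. Hence $\int_s^{s+1}\fr\le CD^{-1/2}F(s)$, which implies \eqref{rbound}.

Finally, let $0.9a\le s\le2a$. If $n'\le2s$, then $t-t'\ge\tau'/2$, so these times contribute at most $\fr$ to $\sum_l|c_l||\partial_sp_l|$. If $n'>2s$, then $\vartheta_*\le C_De^{-s}$. By \eqref{rough}, the contribution $\fr_1$ of these times has integral at most $C_De^{-s/10}\le n^{-3}$ on a unit interval. \qed

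\begin{thebibliography}{99}
\bibitem{BW} H. Brezis, S. Wainger, \textit{A note on limiting cases of Sobolev embeddings and convolution inequalities}, Comm. Partial Differential Equations \textbf{5} (1980), 773--789.
\bibitem{BK} J. Bricmont, A. Kupiainen, \textit{Universality in blow-up for nonlinear heat equations}, Nonlinearity \textbf{7} (1994), 539--575.
\bibitem{CEGP} D. Caetano, C.M. Elliott, M. Grasselli, A. Poiatti, \textit{Multi-component phase separation and small deformations of a spherical biomembrane}, arXiv preprint, first version October 2024.
\bibitem{CGGG} M. Conti, P. Galimberti, S. Gatti, A. Giorgini, \textit{New results for the Cahn--Hilliard equation with non-degenerate mobility: well-posedness and longtime behavior}, arXiv:2410.22234.
\bibitem{EH} C.M. Elliott, L. Hatcher, \textit{Domain formation via phase separation for spherical biomembranes with small deformations}, European J. Appl. Math. \textbf{32} (2021), 1127--1152.
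\bibitem{EL} C.M. Elliott, S. Luckhaus, \textit{A generalized diffusion equation for phase separation of a multi-component mixture with interfacial free energy}, IMA Preprint Series 887, 1991.
\bibitem{GGG} C.G. Gal, A. Giorgini, M. Grasselli, \textit{The separation property for 2D Cahn--Hilliard equations: local, nonlocal and fractional energy cases}, Discrete Contin. Dyn. Syst. \textbf{43} (2023), 2270--2304.
\bibitem{GGPS} C.G. Gal, M. Grasselli, A. Poiatti, J.L. Shomberg, \textit{Multi-component Cahn--Hilliard systems with singular potentials: theoretical results}, Appl. Math. Optim. \textbf{88} (2023), Paper No. 73.
\bibitem{GP} C.G. Gal, A. Poiatti, \textit{Unified framework for the separation property in binary phase-segregation processes with singular entropy densities}, European J. Appl. Math. \textbf{36} (2025), 40--67.
\bibitem{HZ} W. He, Y. Zeng, \textit{The Calabi flow with rough initial data}, arXiv:1701.06943.
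\bibitem{MeZ} F. Merle, H. Zaag, \textit{Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$}, Duke Math. J. \textbf{86} (1997), 143--195.
\bibitem{MZ} A. Miranville, S. Zelik, \textit{Robust exponential attractors for Cahn--Hilliard type equations with singular potentials}, Math. Methods Appl. Sci. \textbf{27} (2004), 545--582.
\end{thebibliography}

\end{document}
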